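\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.} }

\begin{document}

\title{Limited independence and the phase transition in planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every density $p$ and every $k$ there is a $k$-wise independent site percolation on $\Z^2$ which has, with probability one, an infinite open path inside a strip of width $(2/p)^{Ck}$. Hence the independence needed to force the phase transition for crossings of an $n\times n$ box has exact order $\log n$. Benjamini, Gurel-Gurevich and Peled had located it between $2^{\sqrt{\log\log n}}$ and $\log n$. At the critical point of the triangular lattice, the independence needed to determine the crossing probability lies between $n^{3/8-o(1)}$ and $n^{3/4+o(1)}$.
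\end{abstract}

A site percolation on a graph is a random configuration $\omega=\{\omega_v\}$, in which every site $v$ is open, $\omega_v=1$, or closed, $\omega_v=0$. It is $k$-wise independent with density $p$ if any $k$ of the variables $\omega_v$ are independent and each has mean $p$. The basic example is the product measure $\mu$, for which there is a classical phase transition. Let $f(\omega)$ be $1$ if an open path joins the left and right sides of the box $\Lambda=\{0,\ldots,n-1\}^2$, and $0$ otherwise. Then there is a critical density $p_c$ such that $\mu(f=1)$ tends to $0$ if $p<p_c$ and to $1$ if $p>p_c$. See \cite{Kesten}.

The extent to which $k$-wise independence determines the crossing probability is measured by
\[
\Delta(n,k,p)=\max_\nu\nu(f=1)-\min_\nu\nu(f=1),
\]
where $\nu$ runs over the $k$-wise independent percolations with density $p$. Estimating this quantity is a problem of one sided approximation. Indeed, by linear programming duality,
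\begin{equation}\label{dual}
\max_\nu\nu(f=1)=\min\left\{\int B\,d\mu:\ B\geq f,\ \deg B\leq k\right\},
\end{equation}
where $B$ is a polynomial in the variables $\omega_v$, and the minimum over $\nu$ is given in the same way by polynomials $A\leq f$. See \cite{Bazzi,BGP}.

I.~Benjamini, O.~Gurel-Gurevich and R.~Peled studied in \cite{BGP} how large $k=k(n)$ has to be in order that $\Delta(n,k,p)\rightarrow0$ for every $p\neq p_c$. They call this amount of independence $K_1$, and for crossings they obtain
\[
2^{\sqrt{\log\log n}}\leq K_1\leq\omega(\log n),
\]
where the right hand side means that $k/\log n\rightarrow+\infty$ is sufficient. Their lower bound, which is smaller than every power of $\log n$, rests on a construction from coding theory that doubles the independence at each step. We show that the upper bound gives the true order. We also double the independence step by step, but by a different mechanism. An open path is bent at random on many scales, and the lowest correlations which reveal it are then cancelled by small changes of the law away from the path.

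The paper has three sections. The first contains the construction, which gives the following.

\begin{theorem}\label{introstrip}
There is an absolute constant $C$ such that, for every $0<p<1$ and $k\geq1$, some $k$-wise independent percolation on $\Z^2$ with density $p$ has almost surely a doubly infinite open path in the strip $0\leq y<(2/p)^{Ck}$.
\end{theorem}

In the second section we deduce the order of $K_1$, and the largest density that infinite clusters can have below the critical point (Corollaries \ref{box} and \ref{cluster}).

\begin{theorem}\label{introbox}
On the square lattice, for every $0<p<1$ with $p\neq p_c$ there are positive constants $a$ and $b$ such that, for all large $n$,
\[
\Delta(n,k,p)=1\ \text{ if }k\leq a\log n,\qquad
\Delta(n,k,p)\leq1/n\ \text{ if }k\geq b\log n.
\]
\end{theorem}

\begin{theorem}\label{introcluster}
Let $d\geq2$ and $0<p<p_c(\Z^d)$. Let $\theta(k,p)$ be the supremum, over the translation invariant $k$-wise independent percolations on $\Z^d$ with density $p$, of the probability that the origin lies in an infinite open cluster. Then, with positive constants $a$ and $b$ depending on $d$ and $p$,
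\[
\exp(-bk)\leq\theta(k,p)\leq\exp(-ak).
\]
\end{theorem}

The new parts of these two theorems are the lower bounds. The upper bounds follow from the exponential decay of subcritical clusters, and the one for crossings is essentially in \cite{BGP}.

The third section concerns the critical point $p=1/2$ of the triangular lattice. There the exploration path decides the crossing after inspecting $n^{7/4+o(1)}$ sites on average, see \cite{SS}, so that this much independence is sufficient. C.~Garban, G.~Pete and O.~Schramm proved in \cite{GPS} that $f$ is approximated in mean square already in degree $n^{3/4+o(1)}$. For general Boolean functions this says nothing about one sided approximation, as the majority of majorities in \cite{BGP} shows. For crossings, however, the same degree suffices (Theorems \ref{sandwich} and \ref{lower}).

\begin{theorem}\label{introcritical}
On the triangular lattice, for every $\varepsilon>0$ and $\alpha>0$,
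\begin{align*}
\Delta(n,k,1/2)&\leq c(\varepsilon,\alpha)\,n^{-\alpha}&&\text{if }k\geq n^{3/4+\varepsilon},\\
\Delta(n,k,1/2)&\rightarrow1&&\text{if }k\leq n^{3/8-\varepsilon}\text{ and }n\rightarrow+\infty.
\end{align*}
\end{theorem}

In the critical case we do not determine the exact exponent.

\section{Construction of a hidden path}

We prove Theorem \ref{introstrip} in a slightly more precise form.

\begin{theorem}\label{strip}
There is an absolute constant $C$ with the following property. For every $0<p<1$ and $k\geq1$ there are an integer $\ell\leq(2/p)^{Ck}$ and a $k$-wise independent percolation on $\Z^2$ with density $p$ such that, almost surely, there is a function $\gamma:\Z\rightarrow\{0,\ldots,\ell-2\}$ satisfying, for every $x$,
\begin{equation}\label{path}
|\gamma(x)-\gamma(x-1)|\leq1,\qquad\omega_{(x,\gamma(x))}=\omega_{(x,\gamma(x)+1)}=1.
\end{equation}
\end{theorem}

The open pairs in two consecutive columns share a row. Hence they contain a nearest neighbour path, which crosses every box $[x_1,x_2]\times[0,\ell)$ from left to right.

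\medskip

\begin{proof}
Opening closed sites independently, with a fixed probability, raises the density and preserves $k$-wise independence. So we may assume $p\leq1/2$. For a finite set of sites $S$, a law $\nu$, and a function $F$ of finitely many sites, put
\[
\chi_S=\prod_{v\in S}\frac{\omega_v-p}{\sqrt{p(1-p)}},\qquad
\widehat\nu(S)=\int\chi_S\,d\nu,\qquad
\widehat F(S)=\int F\chi_S\,d\mu.
\]
The functions $\chi_S$ are orthonormal in $L^2(\mu)$, and $\nu$ is $k$-wise independent with density $p$ exactly when $\widehat\nu(S)=0$ for $0<|S|\leq k$.

An $\ell$-slab is a set of sites $[a\ell,(a+1)\ell)\times\Z$ with $a\in\Z$. Let $q$ be a power of two, $\ell\geq2q$ an integer, and $0<z\leq1$. We call $\nu$ a \emph{road of type} $(q,\ell,z)$ if it has the following properties.
\begin{enumerate}
\item[(a)] The sites outside $\Z\times[0,\ell)$ have law $\mu$ and are independent of the sites inside.
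\item[(b)] Almost surely there is $\gamma:\Z\rightarrow\{0,\ldots,\ell-2\}$ as in (\ref{path}), with $\gamma(x)=\gamma(x-1)$ whenever $q$ divides $x$.
\item[(c)] The restrictions to two sets of columns at distance larger than $\ell$ are independent.
\item[(d)] $\widehat\nu(S)=0$ if $0<|S|<q$.
\item[(e)] If $U$ is a union of $m$ $\ell$-slabs, then $\sum_{S\subseteq U}z^{|S|}\widehat\nu(S)^2\leq\exp(m/q)$.
\end{enumerate}
Declaring the rows $0$ and $1$ open gives a road of type $(1,2,p/4)$, since the sum in (e) is then $(1+(1-p)/4)^{4m}$. Let $L$ be the least positive integer with
\[
2^L\geq10^{33}L^4p^{-2}.
\]
It is at most an absolute constant times $\log(1/p)$. We shall pass from a road of type $(q,\ell,z)$ to one of type $(2q,\ell',z')$, where
\begin{equation}\label{step}
\ell'=2^{Lq+2}\ell,\qquad z'=z\left(10^{12}L^2q^9\right)^{-1/q},
\end{equation}
under the assumption $z'\geq10^{-31}pL^{-4}$. Starting from the road above, this assumption holds at every step, because
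\[
\frac p4\prod_{i=0}^{+\infty}\left(10^{12}L^22^{9i}\right)^{-2^{-i}}=2^{-20}10^{-24}pL^{-4}.
\]
One obtains, for every power of two $q$, a road with $\ell\leq2^{(L+2)q}$, and the choice $k<q\leq2k$ gives the theorem.

It remains to carry out the step (\ref{step}). Let $\nu$ be a road of type $(q,\ell,z)$, and set
\begin{gather*}
J=Lq,\qquad M=2^J,\qquad\sigma=\frac1{2q(J+1)},\qquad D=\frac{64}\sigma,\\
\lambda=10^{-5}q^{-4}D^{-2},\qquad u=z\left(\frac\lambda{2eq}\right)^{1/q}.
\end{gather*}
Then $\ell'=4M\ell$ and $D\leq256Lq^2$. This, the choice of $L$ and the lower bound on $z'$ give
\begin{equation}\label{parameters}
z'\leq2^{-4/q}u,\qquad M\geq2qD,\qquad M\geq4\left(\frac9{pu}\right)^q.
\end{equation}

\claim{1} If $U$ is a union of $m$ $\ell$-slabs, then
\[
\sum_{S\subseteq U}u^{|S|}\widehat\nu(S)^2\leq(1+\lambda)^m.
\]

Call a nonempty finite set a chain if its consecutive occupied columns are at most $\ell$ apart. The chains with $s$ points whose first column lies in a given slab are all contained in the same $s$ consecutive slabs. Write $u=z\tau e^{-1/q}$, where $\tau=(\lambda/2q)^{1/q}\leq e^{-1/q}$. By (d) and (e), the sum of $u^{|S|}\widehat\nu(S)^2$ over all chains which start in a given slab is at most
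\[
\sum_{s\geq q}\left(\tau e^{-1/q}\right)^se^{s/q}=\frac{\tau^q}{1-\tau}\leq2q\tau^q=\lambda.
\]
Every $S\subseteq U$ splits into maximal chains, which start in distinct slabs of $U$, and by (c) the coefficient $\widehat\nu(S)$ is the product of their coefficients. The claim follows.

\medskip

We now bend the road. The random function used for this is of the kind introduced by O.~H\"aggstr\"om and E.~Mossel \cite{HM} in the study of the unpredictable paths of \cite{BPP}. For $0\leq j\leq J$, attach to the multiples of $2^j\ell$, the nodes of level $j$, random values uniformly distributed in $[0,\sigma2^j\ell]$. All these values are independent. Let $w_j$ be the linear interpolation of the values of level $j$, and let $w=w_0+\cdots+w_J$. Then $w$ has slope at most $1/(2q)$ in absolute value, and $0\leq w\leq M\ell/2$. The node of level $j$ nearest to $x$ enters $w(x)$ with weight at least $1/2$. Hence, conditionally on all the other values, for every interval $I$,
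\begin{equation}\label{spread}
\Pr\left(w(x)\in I\right)\leq\frac{2|I|}{\sigma2^j\ell}.
\end{equation}
For $x\in\Z$, let $x^-$ be the largest odd multiple of $q$ not exceeding $x$, and let $h(x)=\lfloor w(x^-)\rfloor$. Then $|h(x)-w(x)|\leq2\leq\ell$. Moreover $|h(x)-h(x-1)|\leq1$, and $h(x)=h(x-1)$ unless $x$ is an odd multiple of $q$. Put
\[
\Sigma_h=\{(x,y):0\leq y-h(x)<\ell\},\qquad S-h=\{(x,y-h(x)):(x,y)\in S\}.
\]
By (a), $\widehat\nu(S-h)=0$ unless $S\subseteq\Sigma_h$.

\claim{2} Let $\beta(S)=\E|\widehat\nu(S-h)|$. If $V$ is a union of $m$ $\ell'$-slabs, then
\[
\sum_{S\subseteq V}u^{|S|}\beta(S)^2\leq\exp\left(\frac m{6q}\right).
\]

Let $(w^*,h^*)$ be an independent copy of $(w,h)$. Call an $\ell$-slab shared if it meets $\Sigma_h\cap\Sigma_{h^*}$, and let $X$ be the number of shared slabs among the $4Mm$ which form $V$. Only subsets of the shared slabs contribute to the second sum below, so the Cauchy--Schwarz inequality and Claim 1 give
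\[
\sum_{S\subseteq V}u^{|S|}\beta(S)^2
=\E\sum_{S\subseteq V}u^{|S|}\left|\widehat\nu(S-h)\,\widehat\nu(S-h^*)\right|
\leq\E(1+\lambda)^X.
\]
If the slab of index $a$ is shared, then $|w(a\ell)-w^*(a\ell)|\leq4\ell$. Condition on $w^*$, and consider these inequalities for indices $a_1<\cdots<a_s$. By (\ref{spread}) with $j=J$, the first has probability at most $D/M$. If $t=a_i-a_{i-1}\geq2$, take the largest $j\leq J$ with $2^{j+1}\leq t$. The node of level $j$ nearest to $a_i\ell$ does not affect $w$ at the points $x\leq a_{i-1}\ell$. So the $i$-th inequality has, given the previous ones, probability at most
\[
\frac{16}{\sigma2^j}\leq\frac D{\min\{t,M\}}.
\]
The last bound is trivially valid also when $t=1$. Therefore, with indices running over the slabs of $V$,
\[
\E(1+\lambda)^X\leq1+\sum_{s\geq1}\ \sum_{a_1<\cdots<a_s}\frac{\lambda D}M\prod_{i=2}^s\frac{\lambda D}{\min\{a_i-a_{i-1},M\}}.
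\]
Cut each sequence at the gaps of length at least $M$. Its weight is the product of the weights of the pieces. Since $\lambda D\sum_{t<M}t^{-1}\leq\lambda D(J+1)\leq1/2$, the pieces which begin at a given index have total weight at most $2\lambda D/M$. Hence
\[
\E(1+\lambda)^X\leq\left(1+2\lambda D/M\right)^{4Mm}\leq\exp(8\lambda Dm)\leq\exp\left(\frac m{6q}\right).
\]

\medskip

Next we isolate the coefficients to be cancelled. Put $r=2q\ell$, and call windows the squares
\[
Q=[ar,(a+2)r)\times[br,(b+2)r),\qquad a,b\in\Z.
\]
Every site lies in four windows, and every window meets eight others. Give the windows independent labels, uniform in $[0,1]$ and independent of $h$. Call a window active if its label exceeds those of the eight windows that it meets, and if it is disjoint from $\Sigma_h$. Active windows are pairwise disjoint. If $Q$ meets $\Sigma_h$, then $w(ar)$ lies in a fixed interval of length $2r+7\ell\leq6r$. By (\ref{spread}) and (\ref{parameters}),
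\begin{equation}\label{hit}
\Pr\left(Q\cap\Sigma_h\neq\emptyset\right)\leq qD/M\leq1/2.
\end{equation}
In particular the probability $\pi_Q$ that $Q$ is active is at least $1/18$.

Let $\mathcal S$ be the family of sets $S$ with $0<|S|<2q$ and $\E\widehat\nu(S-h)\neq0$. By (c) and (d), such a set is a single chain with at least $q$ points. Its columns differ by less than $r$, and over this distance $h$ varies by at most $\ell$. Since $S$ is contained in some $\Sigma_h$, its rows differ by less than $2\ell\leq r$. So we can choose a window $Q(S)\supseteq S$, and we can choose it inside $\Z\times[0,M\ell)$. Define
\[
F_Q=-\pi_Q^{-1}\sum_{S\in\mathcal S,\ Q(S)=Q}\left(\E\widehat\nu(S-h)\right)\chi_S.
\]

\claim{3} For every window $Q$ there is a function $G_Q$ of the sites of $Q$, which is zero if $F_Q$ is zero, such that
\begin{gather*}
|G_Q|\leq1,\qquad\widehat G_Q(S)=\widehat F_Q(S)\ \text{ if }|S|<2q,\\
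\sum_Su^{|S|}\widehat G_Q(S)^2\leq\frac1{6qM^2}.
\end{gather*}

Write $W(F)=\sum_Su^{|S|}\widehat F(S)^2$. The window is covered by $4q$ slabs. Thus, for every $h$, Claim 1 gives
\[
\sum_{\emptyset\neq S\subseteq Q}u^{|S|}\widehat\nu(S-h)^2\leq(1+\lambda)^{4q}-1\leq8q\lambda,
\]
and this sum is zero unless $Q$ meets $\Sigma_h$. By Minkowski's inequality and (\ref{hit}),
\[
W(F_Q)\leq18^2\left(\frac{qD}M\right)^28q\lambda\leq\frac1{30qM^2}.
\]
Also $\|F_Q\|_2^2\leq u^{-2q}W(F_Q)$, with norms taken with respect to $\mu$.

We make $F_Q$ bounded by repeated truncation, a classical device in the theory of lacunary series. If $F$ has degree less than $2q$, the hypercontractive inequality \cite[Theorem 10.21]{ODonnell} gives $\|F\|_4^2\leq(9/p)^q\|F\|_2^2$. Let $F^\flat$ be equal to $F$ where $|F|\leq2(9/p)^q\|F\|_2$, and to $0$ elsewhere. Then $\|F-F^\flat\|_2\leq\|F\|_2/2$. Start with $F_0=F_Q$, let $F_{i+1}$ be the orthogonal projection of $F_i-F_i^\flat$ on the polynomials of degree less than $2q$, and put $G_Q=\sum_{i\geq0}F_i^\flat$. The projection of $G_Q$ is $\sum_i(F_i-F_{i+1})=F_Q$. Since $\|F_i\|_2\leq2^{-i}\|F_Q\|_2$, we have $\|G_Q\|_2\leq2\|F_Q\|_2$ and, by (\ref{parameters}),
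\[
|G_Q|\leq4(9/p)^q\|F_Q\|_2\leq4\left(\frac9{pu}\right)^qM^{-1}\leq1.
\]
Finally, $W(G_Q)\leq W(F_Q)+u^{2q}\|G_Q\|_2^2\leq5W(F_Q)$.

\medskip

We can now define the new road. Take $\omega$ with law $\nu$ and, for each window, a configuration $\omega^Q$ on $Q$ with law $(1+G_Q)\mu$. This is a probability measure, because $|G_Q|\leq1$ and $\widehat G_Q(\emptyset)=0$. All these configurations, the function $w$ and the labels are taken independent. Set
\[
\omega'_{(x,y)}=
\begin{cases}
\omega^Q_{(x,y)}&\text{if $(x,y)$ lies in an active window $Q$,}\\
\omega_{(x,y-h(x))}&\text{otherwise,}
\end{cases}
\]
and let $\nu'$ be the law of $\omega'$.

\claim{4} The law $\nu'$ satisfies (a), (b), (c) and (d) with parameters $2q$ and $\ell'$.

Condition on $h$ and on the labels. By (a), the restrictions of $\omega'$ to $\Sigma_h$, to the single active windows and to the remaining sites are independent, and outside $\Sigma_h$ and the windows with $G_Q\neq0$ the law is $\mu$. These sets lie in $\Z\times[0,M\ell)$, and this gives (a). For (b) take $\gamma+h$. No site of $\Sigma_h$ has been replaced, the function $\gamma$ does not jump at the multiples of $q$, and $h$ jumps only at the odd multiples. For (c), the column $x$ of $\omega'$ is determined by the column $x$ of $\omega$ and by the nodes, labels and window configurations at horizontal distance less than $2M\ell=\ell'/2$ from $x$.

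The same conditional independence gives
\begin{equation}\label{expansion}
\widehat{\nu'}(S)=\E\sum_{\mathcal Q}\widehat\nu\left(\left(S\setminus\textstyle\bigcup\mathcal Q\right)-h\right)\prod_{Q\in\mathcal Q}\widehat G_Q(S\cap Q),
\end{equation}
where $\mathcal Q$ runs over the finite families of active windows. Indeed, the only term which can be different from zero is the one in which $\mathcal Q$ consists of the active windows that meet $S$. Now $\widehat G_Q(T)=0$ if $|T|<q$, and $\widehat\nu(T)=0$ if $0<|T|<q$. Hence a set with $0<|S|<2q$ cannot be split, and
\[
\widehat{\nu'}(S)=\E\widehat\nu(S-h)+\sum_{Q\supseteq S}\pi_Q\widehat F_Q(S)=0.
\]

\claim{5} If $V$ is a union of $m$ $\ell'$-slabs, then
\[
\sum_{S\subseteq V}(z')^{|S|}\widehat{\nu'}(S)^2\leq\exp\left(\frac m{2q}\right).
\]

By (\ref{expansion}), with $\mathcal Q$ now running over all finite families of disjoint windows,
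\[
|\widehat{\nu'}(S)|\leq\sum_{\mathcal Q}\beta\left(S\setminus\textstyle\bigcup\mathcal Q\right)\prod_{Q\in\mathcal Q}|\widehat G_Q(S\cap Q)|.
\]
At most $4|S|/q$ windows contain $q$ or more points of $S$, so at most $2^{4|S|/q}$ terms are different from zero. Apply the Cauchy--Schwarz inequality and recall that $2^{4/q}z'\leq u$. The sets $S\setminus\bigcup\mathcal Q$ and $S\cap Q$ form a partition of $S$. Summing over these sets separately, we get
\[
\sum_{S\subseteq V}(z')^{|S|}\widehat{\nu'}(S)^2
\leq\left(\sum_{T\subseteq V}u^{|T|}\beta(T)^2\right)\prod_{Q\cap V\neq\emptyset}\left(1+W(G_Q)\right).
\]
An $\ell'$-slab meets at most $(\ell'/r+3)(M\ell/r)\leq2M^2$ windows with $G_Q\neq0$. By Claims 2 and 3, the right hand side is at most $\exp\left(m/(6q)+m/(3q)\right)$.

\medskip

By the last two claims $\nu'$ is a road of type $(2q,\ell',z')$, and the proof is complete.
\end{proof}

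\begin{remark}
For small $p$ the width is optimal, apart from the value of $C$. Under $k$-wise independence, the expected number of open self avoiding paths with $k$ sites which start in a given column of the strip is at most $\ell(4p)^k$. Hence $\ell\geq(4p)^{-k}$.
\end{remark}

\section{Crossings away from the critical point}

We use two standard facts on independent site percolation. The first is that on a transitive graph, for $p<p_c$, the open cluster $C(v)$ of a site satisfies
\begin{equation}\label{decay}
\mu\left(|C(v)|\geq m\right)\leq\exp(-cm),\qquad m\geq1,
\end{equation}
for some $c>0$. See \cite{AV}. The second is that the square lattice and its matching lattice, in which diagonal neighbours are also adjacent, have critical densities with sum $1$, and that $\Lambda$ has no open crossing from left to right exactly when it has a closed crossing from top to bottom in the matching lattice. See \cite{Kesten}.

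On a graph of degree $g$, the event in (\ref{decay}) is decided by exploring the cluster until it is exhausted or $m$ of its sites are found. This inspects at most $gm$ sites, so the event is a disjoint union of cylinders on at most $gm$ sites. Hence (\ref{decay}) also holds for every $gm$-wise independent percolation with density $p$.

\begin{corollary}\label{box}
Let $0<p<1$ and $\overline p=\min\{p,1-p\}$, and let $C$ be as in Theorem \ref{strip}. On the square lattice, $\Delta(n,k,p)=1$ whenever
\[
1\leq k\leq\frac{\log n}{C\log(2/\overline p)}.
\]
If $p\neq p_c$, there is a constant $b$ such that $\Delta(n,k,p)\leq1/n$ for $n$ large and $k\geq b\log n$.
\end{corollary}

This contains Theorem \ref{introbox}.

\medskip

\begin{proof}
In the first range the strip of Theorem \ref{strip} has width at most $n$. The restriction of that percolation to $\Lambda$ has a crossing with probability $1$. The same construction with density $1-p$, with the roles of open and closed sites and of the two axes exchanged, gives a closed path from top to bottom, and hence a crossing with probability $0$.

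If $p<p_c$, take $m=\lceil2c^{-1}\log n\rceil$, which is at most $n$ when $n$ is large. A crossing forces $|C(v)|\geq m$ in $\Lambda$ for one of the $n$ sites of the left side. By the above observation, applied inside $\Lambda$, this has probability at most $n\exp(-cm)\leq1/n$ as soon as $k\geq4m$. If $p>p_c$, the same argument applies to the closed clusters in the matching lattice, with $k\geq8m$.
\end{proof}

\begin{corollary}\label{cluster}
For every $d\geq2$, $0<p<1$ and $k\geq1$ one has $\theta(k,p)\geq(2/p)^{-Ck}$. If $p<p_c(\Z^d)$, then also $\theta(k,p)\leq\exp(-ak)$ for some $a=a(d,p)>0$.
\end{corollary}

This gives Theorem \ref{introcluster}.

\medskip

\begin{proof}
The configurations on $\Z\times[0,\ell)$ which admit a function $\gamma$ as in (\ref{path}) form a compact set, invariant under horizontal translations. Average the law in Theorem \ref{strip} over these translations and take a weak limit. The limit is $k$-wise independent, horizontally invariant, and carried by this set. Tile every coordinate plane $\Z^2\times\{t\}$, $t\in\Z^{d-2}$, with independent copies of the strip, and translate the whole configuration in the second coordinate by a uniform element of $\{0,\ldots,\ell-1\}$. The result is translation invariant and $k$-wise independent. Every column of every strip meets an infinite cluster, so the origin lies in one with probability at least $1/\ell$.

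The upper bound follows from (\ref{decay}) with $m=\lfloor k/2d\rfloor$ when $k\geq2d$, and from $\theta(k,p)\leq p$ when $k<2d$.
\end{proof}

\section{Approximation and crossings at the critical point}

In this section $\Z^2$ has the edges $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$ of the triangular lattice, and $p=1/2$. Expectations and norms refer to $\mu$, and distances are taken in the maximum norm. Put $\omega^*_{(x,y)}=1-\omega_{(y,x)}$. Since $\Lambda$ has either an open crossing from left to right or a closed crossing from top to bottom, but not both,
\begin{equation}\label{hex}
f(\omega)+f(\omega^*)=1.
\end{equation}
In particular $\E f=1/2$. For $v\in\Lambda$, let $f_v$ be the indicator of the event that an open path in $\Lambda$ joins $v$ to the left side, and put
\[
g_v=(1-f)f_v.
\]

We need the following arm estimates. For $1\leq r<R$, consider the event that an annulus with radii $r$ and $R$ is crossed by four paths, alternately open and closed, and the event that a half annulus with these radii is crossed by three such paths. For every $\eta>0$, both have probability at most
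\begin{equation}\label{arms}
c(\eta)R^\eta(r/R)^{5/4}.
\end{equation}
This follows from the values $5/4$ and $2$ of the two exponents, see \cite{SW}, together with quasi-multiplicativity, see \cite{Nolin}. The use of disjoint annuli to estimate the spectrum of $f$ goes back to \cite{GPS}. Here only a crude bound on moments is needed, but it has to be uniform in $v$.

\begin{lemma}\label{moments}
For every integer $j\geq1$ there is $c(j)$ such that, if $g$ is $f$ or one of the functions $g_v$,
\[
\sum_{S\subseteq\Lambda}\binom{|S|}j\widehat g(S)^2\leq c(j)\,n^{1+3j/4}.
\]
\end{lemma}

\begin{proof}
Let $\partial_ag$ be half the difference between the values of $g$ with $a$ open and with $a$ closed, and let $\partial_T=\prod_{a\in T}\partial_a$. Then $|\partial_Tg|\leq1$, and the sum to be estimated is
\[
\sum_{|T|=j}\|\partial_Tg\|_2^2\leq\sum_{|T|=j}\mu\left(\partial_Tg\neq0\right).
\]
If $\partial_Tg(\omega)\neq0$, then each $a\in T$ is pivotal for $f$ or for $f_v$ in some configuration which agrees with $\omega$ outside $T$. Let $Z$ consist of $v$ and the four corners of $\Lambda$. When $g=f$, take any $v$.

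\claim{1} Let $1\leq r<R<\dist(a,Z)$. There is an event, depending only on the sites of $\Lambda$ whose distance from $a$ is strictly between $r$ and $R$, which has probability at most $c(\eta)n^{2\eta}(r/R)^{5/4}$ and occurs whenever $a$ is pivotal for $f$ or for $f_v$.

The event for which $a$ is pivotal is a connection between two targets, the left side and either the right side or $v$. When $a$ is closed, an open path joining the targets falls into two pieces, and the cluster of each piece misses the opposite target. Let $s$ be the distance from $a$ to the boundary of $\Lambda$. Both pieces cross the annulus around $a$ with radii $r$ and $\min\{s,R\}$, if it is not empty. They lie in distinct clusters, so there are four alternating crossings.

Suppose now that $R>4\max\{r,s\}$. The ball of radius $R$ around $a$ contains no corner, hence it meets exactly one side of $\Lambda$. Consider the half annulus with radii $2\max\{r,s\}$ and $R/2$, centred at the projection of $a$ on this side. If this side is not a target, both pieces cross the half annulus, and a closed crossing separates them. If it is a target, the piece going to the other target crosses the half annulus. Its cluster misses this side, so it lies between two closed crossings. In both cases there are three alternating crossings.

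The annulus and the half annulus are disjoint and lie in the required region. The product of the ratios of inner to outer radius, over those which are present, is at most $4r/R$. The claim follows from (\ref{arms}).

\claim{2} Enumerate $T$ as $a_1,\ldots,a_j$, choosing at each step a point which maximizes $\rho_i=\dist\left(a_i,Z\cup\{a_1,\ldots,a_{i-1}\}\right)$. Then
\[
\mu\left(\partial_Tg\neq0\right)\leq c(j)\,n\prod_{i=1}^j(1+\rho_i)^{-5/4}.
\]

For each $i$ with $\rho_i>3$, start from the interval of radii $(1,\rho_i/3)$ and remove, for every $l>i$, the interval $[2d_{il}/3,4d_{il}/3]$, where $d_{il}=\dist(a_i,a_l)$. There remain at most $j$ intervals $(r,R)$, and the product of their ratios $r/R$ is at most $3\cdot2^j/\rho_i$. Since $d_{il}\geq\rho_l$, the corresponding annuli around $a_i$ miss the ball of radius $\rho_l/3$ around $a_l$ for every $l>i$. They also miss the points $a_l$ with $l\leq i$. Thus all these annuli are pairwise disjoint and contain no point of $T$. If $\partial_Tg(\omega)\neq0$, the events of Claim 1 therefore hold for $\omega$ itself. These events are independent, and there are at most $j^2$ of them. It suffices to take $\eta=1/(2j^2)$.

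\medskip

Given $a_1,\ldots,a_{i-1}$ and $\rho_i$, there are at most $8(j+5)(1+\rho_i)$ choices of $a_i$. Since $\sum_{\rho=0}^{n}(1+\rho)^{-1/4}\leq cn^{3/4}$, the lemma follows by summation.
\end{proof}

\medskip

To pass from mean square to one sided approximation, we square an approximating polynomial and use local identities to control it where $f=1$. A related idea occurs in the work of L.~Bazzi, A.~Razborov and M.~Braverman on circuits of bounded depth \cite{Bazzi,Braverman,Razborov}. In our case the identities say that $g_v$ is constant along open paths.

\begin{theorem}\label{sandwich}
For every $\varepsilon>0$ and $\alpha>0$ there are polynomials $A$ and $B$ of degree at most $n^{3/4+\varepsilon}$ such that
\[
A(\omega)\leq f(\omega)\leq B(\omega)\ \text{ for every }\omega,\qquad\E(B-A)\leq c(\varepsilon,\alpha)\,n^{-\alpha}.
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $m=\lfloor n^{3/4+\varepsilon}/3\rfloor$, and let $P$ and $P_v$ be the orthogonal projections of $1-f$ and $g_v$ on the polynomials of degree at most $m$. By Lemma \ref{moments}, the squares of $\|P-(1-f)\|_2$ and $\|P_v-g_v\|_2$ are at most
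\[
c(j)\binom mj^{-1}n^{1+3j/4}\leq c'(j)\,n^{1-\varepsilon j}.
\]
Choosing $j$ large, we may assume that these norms are at most $\delta=n^{-\alpha-2}$. Define
\[
H=\sum_{u\sim v}\omega_u\omega_v(P_u-P_v)^2+\sum_{v\text{ on the left side}}\omega_v(P-P_v)^2,
\]
where the first sum is over the edges of $\Lambda$. If two neighbours $u$ and $v$ are open, then $g_u=g_v$. If $v$ is open and on the left side, then $g_v=1-f$. So every term of $H$ has mean at most $4\delta^2$, and $\E H\leq16n^2\delta^2$.

Suppose that $f(\omega)=1$, and let $v_1,\ldots,v_s$ be a self avoiding open crossing from left to right. On the right side $g_v$ vanishes identically, so that $P_{v_s}=0$. Hence, at $\omega$,
\[
P^2=\left((P-P_{v_1})+\sum_{i=1}^{s-1}(P_{v_i}-P_{v_{i+1}})\right)^2\leq n^2H.
\]
Now put
\[
B=(1-P)^2+4n^2\delta+H/(4\delta).
\]
This polynomial is nonnegative and has degree at most $2m+2$. Where $f=1$,
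\[
B\geq(1-P)^2+2n\sqrt H\geq(1-P)^2+2|P|\geq1.
\]
Since $1-P$ is the projection of $f$, we have $\E(1-P)^2\leq\E f$, and so $\E B\leq1/2+8n^2\delta$. By (\ref{hex}), the polynomial $A(\omega)=1-B(\omega^*)$ lies below $f$, and $\E(B-A)\leq16n^{-\alpha}$.
\end{proof}

\medskip

This proves the first half of Theorem \ref{introcritical}. For the second half, let $T_\rho$ be the noise operator, defined by $T_\rho\chi_S=\rho^{|S|}\chi_S$. For $-1\leq\rho\leq1$ it is a self adjoint Markov operator. The noise sensitivity theorem of \cite{GPS} gives, for every $0<\varepsilon<3/4$,
\begin{equation}\label{noise}
\|T_{1-t}f-1/2\|_2\rightarrow0\qquad\text{if }t=n^{-3/4+\varepsilon}\text{ and }n\rightarrow+\infty.
\end{equation}
We combine it with Markov's inequality for polynomials in the variable $\rho$, as in \cite{FHKL}. A similar use of noise sensitivity, in Gauss space, is in \cite{DKPZ}.

\begin{theorem}\label{lower}
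If $0<\varepsilon<3/8$ and $k\leq n^{3/8-\varepsilon}$, then $\Delta(n,k,1/2)\rightarrow1$ as $n\rightarrow+\infty$.
\end{theorem}

\begin{proof}
Let $B$ attain the minimum in (\ref{dual}), so that $B\geq0$ and $\|B\|_1\leq1$. If $|\varphi|\leq1$, the function $\rho\mapsto\E(\varphi\,T_\rho B)$ is a polynomial of degree at most $k$, bounded by $1$ on $[-1,1]$. Its derivative there is at most $k^2$ in absolute value. Hence, with $t$ as in (\ref{noise}) and $T=T_{1-t}$,
\[
\|B-TB\|_1\leq tk^2\leq n^{-\varepsilon}.
\]
The function $g=\max\{1-B,0\}$ takes values in $[0,1]$ and vanishes where $f=1$. By Jensen's inequality, $g\leq Tg+|B-TB|$. Therefore
\[
\E g=\E\left(g(1-f)\right)\leq\E\left(g\,T(1-f)\right)+n^{-\varepsilon}
\leq\tfrac12\E g+\|Tf-1/2\|_2+n^{-\varepsilon}.
\]
It follows that $\E g\rightarrow0$, and so $\E B\geq1-\E g\rightarrow1$. By (\ref{dual}), the largest crossing probability tends to $1$. The map $\omega\mapsto\omega^*$ preserves $k$-wise independence with density $1/2$, so by (\ref{hex}) the smallest crossing probability tends to $0$.
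\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} T.~Antunovi\'c, I.~Veseli\'c, \textit{Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs}, J. Stat. Phys. 130 (2008), 983--1009.

\bibitem{Bazzi} L.~Bazzi, \textit{Polylogarithmic independence can fool DNF formulas}, SIAM J. Comput. 38 (2009), 2220--2272.

\bibitem{BGP} I.~Benjamini, O.~Gurel-Gurevich, R.~Peled, \textit{On $k$-wise independent distributions and Boolean functions}, arXiv:1201.3261.

\bibitem{BPP} I.~Benjamini, R.~Pemantle, Y.~Peres, \textit{Unpredictable paths and percolation}, Ann. Probab. 26 (1998), 1198--1211.

\bibitem{Braverman} M.~Braverman, \textit{Polylogarithmic independence fools $AC^0$ circuits}, J. ACM 57 (2010), Article 28.

\bibitem{DKPZ} I.~Diakonikolas, D.~M.~Kane, T.~Pittas, N.~Zarifis, \textit{The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model}, Proceedings of the 34th Conference on Learning Theory, 2021.

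\bibitem{FHKL} Y.~Filmus, H.~Hatami, N.~Keller, N.~Lifshitz, \textit{On the sum of the $L_1$ influences of bounded functions}, Israel J. Math. 214 (2016), 167--192.

\bibitem{GPS} C.~Garban, G.~Pete, O.~Schramm, \textit{The Fourier spectrum of critical percolation}, Acta Math. 205 (2010), 19--104.

\bibitem{HM} O.~H\"aggstr\"om, E.~Mossel, \textit{Nearest-neighbor walks with low predictability profile and percolation in $2+\varepsilon$ dimensions}, Ann. Probab. 26 (1998), 1212--1231.

\bibitem{Kesten} H.~Kesten, \textit{Percolation theory for mathematicians}, Birkh\"auser, 1982.

\bibitem{Nolin} P.~Nolin, \textit{Near-critical percolation in two dimensions}, Electron. J. Probab. 13 (2008), 1562--1623.

\bibitem{ODonnell} R.~O'Donnell, \textit{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem{Razborov} A.~Razborov, \textit{A simple proof of Bazzi's theorem}, ACM Trans. Comput. Theory 1 (2009), Article 3.

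\bibitem{SS} O.~Schramm, J.~E.~Steif, \textit{Quantitative noise sensitivity and exceptional times for percolation}, Ann. of Math. 171 (2010), 619--672.

\bibitem{SW} S.~Smirnov, W.~Werner, \textit{Critical exponents for two-dimensional percolation}, Math. Res. Lett. 8 (2001), 729--744.

\end{thebibliography}

\end{document}
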